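\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[An isomorphic version of Holszty\'nski's theorem]{An isomorphic version of
Holszty\'nski's theorem, totally disconnected reflection and Corson compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Holszty\'nski's theorem, if $C(L)$ embeds isometrically into $C(K)$, then $L$ is a
continuous image of a closed subspace of $K$. We prove in ZFC a version of this
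theorem for arbitrary isomorphic embeddings: $L$ consists of finitely many layers, each
of which is locally such an image, and the number of layers is bounded in terms of the
distortion. We also show that the spread, the hereditary Lindel\"of degree and the
hereditary density of $L$ do not exceed those of $K$. It follows that if a perfectly normal
compact $K$ has no closed subspace with a nonmetrizable totally disconnected
continuous image, then $C(K)$ contains no isomorphic copy of a nonseparable
$C(L)$ with $L$ totally disconnected. Finally we solve the problem of Argyros,
Mercourakis and Negrepontis whether isomorphisms of $C(K)$ spaces preserve Corson
compactness. They do exactly when all measures on Corson compacta have separable
supports. In particular the answer is negative under the continuum hypothesis and
independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of how much of a compact space $L$ can be found in a
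compact space $K$ when the Banach space $C(L)$ is a subspace of $C(K)$. Let us call
a continuous image of a closed subspace of $K$ a \emph{subquotient} of $K$.
Holszty\'nski \cite{holsztynski} proved that if $C(L)$ embeds \emph{isometrically}
into $C(K)$, then $L$ is a subquotient of $K$. This theorem is the
link between the topological and the functional analytic parts of Koszmider's
paper \cite{reflection}, whose central problem is the following.

\begin{question}\label{q1}{\rm \cite{reflection}} Does every nonmetrizable compact space have a
nonmetrizable totally disconnected subquotient?
\end{question}

Several consistent counterexamples $K$ are given in \cite{reflection}, one of them
compatible with Martin's axiom (MA) and the negation of the continuum hypothesis (CH). By
Holszty\'nski's theorem the corresponding spaces $C(K)$ contain no isometric copy of a nonseparable
$C(L)$ with $L$ totally disconnected. The motivation, however, comes from the
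isomorphic theory. Every separable $C(K)$ is isomorphic to a $C(L)$ with $L$ totally
disconnected, this fails for some nonseparable ones (\cite{few}), and one would like to know what can be
saved. So the natural form of Question 1.2 of \cite{reflection} is:

\begin{question}\label{q2} Does every nonseparable $C(K)$ contain an isomorphic copy
of a nonseparable $C(L)$ with $L$ totally disconnected?
\end{question}

Here one needs a substitute for Holszty\'nski's theorem. Its literal conclusion
fails for isomorphic embeddings, already for countable compacta. Jarosz \cite{jarosz} obtained a substitute for
embeddings of distortion less than $2$. Plebanek proved that $L$ has a $\pi$-base of sets
whose closures are subquotients of $K$, provided that the embedding is positive
(\cite{positive}) or onto (\cite{isomorphisms}). The case of an arbitrary embedding is
left open in these papers. One of their motivations was a problem which goes back to Argyros,
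Mercourakis and Negrepontis \cite{amn}:

\begin{question}\label{q3} Suppose that $K$ is Corson compact and $C(L)$ is isomorphic
to $C(K)$, or to a subspace of $C(K)$. Must $L$ be Corson compact?
\end{question}

The answer is positive under MA$+\neg$CH (\cite{amn}), and positive answers in ZFC
under additional hypotheses on $L$ or on the operator were given in \cite{positive},
\cite{isomorphisms} and \cite{mp}. Our main results are:
{\it\begin{enumerate}[(a)]
\item If $C(L)$ embeds isomorphically into $C(K)$, then there are closed sets
$L=L_0\supseteq L_1\supseteq\dots\supseteq L_n=\emptyset$ such that each point of
$L_i\setminus L_{i+1}$ has a neighbourhood in $L_i$ which is a subquotient of $K$. The
number $n$ depends only on the distortion. In particular Plebanek's theorem holds for
all embeddings and all closed subspaces of $L$. (Theorem \ref{layers} and Corollary \ref{pibase}).
\vskip 3pt
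\item Under the same hypothesis the spread, the hereditary Lindel\"of degree and the
hereditary density of $L$ are at most those of $K$. So perfect normality and hereditary
separability of $K$ are isomorphic invariants of $C(K)$. (Theorem \ref{cardinal}).
\vskip 3pt
\item Every perfectly normal counterexample to Question \ref{q1} is a counterexample to
Question \ref{q2}, and under MA$+\neg$CH perfect normality need not be assumed. Thus
Question \ref{q2} has a negative answer if there is a Luzin set or a Souslin line, and also in a
model of MA$+\neg$CH. (Theorem \ref{transfer} and Corollary \ref{examples}).
\vskip 3pt
\item Question \ref{q3} has a positive answer, in either form, if and only if every Radon
measure on every Corson compact space has separable support. So the answer is
negative under CH and is independent of ZFC. (Theorem \ref{corson}).
\end{enumerate}}

We do not construct an absolute counterexample to Question \ref{q1} or to Question \ref{q2}.
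What (c) shows is that for perfectly normal spaces the first task includes the
second. Results (a) and (d) complement each other. In the example behind (d)
the space $L$ has two layers, both locally Corson compact, and yet it is not a
finite union of subquotients of $K$.

The idea of locating the points of $L$ as large atoms of the measures $T^*\delta_x$, where $T$ is
the embedding, is classical, and for arbitrary distortion it is due to Plebanek \cite{isomorphisms}. The
difficulty with a general embedding is that an atom may be cancelled in the limit by
nearby mass of the opposite sign. We use only atoms which dominate the measure on a fixed
open set, and we show by adding up nested bump functions that
cancellation can occur at only boundedly many scales. Sums of this kind are a standard tool for
estimating norms of projections and averaging operators (see \cite{ditor}). The analogue of
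(b) for linear homeomorphisms in the topology of pointwise convergence is due to Tkachuk
\cite{tkachuk}. In (d) we complement $c_0$ by means of a sequence of measures on the set of
nonisolated points, as is done for compactifications of $\N$ in \cite{drygier}.

All spaces are Hausdorff, $K$ and $L$ are always compact, scalars are real, and
$\N=\{1,2,\dots\}$. We identify $C(L)^*$ with the space of signed Radon measures on $L$. We will
use without comment that closed subspaces of subquotients are subquotients, and that a compact space
is perfectly normal if and only if it is hereditarily Lindel\"of. For these and other basic
facts see \cite{engelking}, and for cardinal functions see \cite{juhasz}.

\section{Dominating atoms}

In this section and the next we fix a number $d\geq 1$ and a linear operator
$T:C(L)\rightarrow C(K)$ such that
\begin{equation}\label{norming}
\|f\|/d\leq \|Tf\|\leq \|f\|\qquad\text{for all } f\in C(L).
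\end{equation}
Every isomorphic embedding has a scalar multiple of this form, with $d$ equal to its distortion
$\|T\|\|T^{-1}\|$. We put
\[\e={1\over 6d},\qquad \mu_x=T^*\delta_x\quad (x\in K).\]
So $\mu_x$ is a measure on $L$ of norm at most one, and $\mu_x(f)=Tf(x)$ is a continuous
function of $x$ for each $f\in C(L)$.

\begin{lemma}\label{basic} Let $U\subseteq L$ be open and let $x\in K$.
\begin{enumerate}
\item The set $\{x'\in K: |\mu_{x'}|(U)>\e\}$ is open.
\item If $y\in L$ and $|\mu_x|(U\setminus\{y\})>\e$, then there are open sets $W\ni x$ and
$V\ni y$ such that $|\mu_{x'}|(U\setminus\overline V)>\e$ for all $x'\in W$.
\item If $G_1,\dots,G_k\subseteq L$ are pairwise disjoint open sets and $|\mu_x|(G_i)>\e$
for all $i$, then $k<6d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The number $|\mu_{x'}|(U)$ is the supremum of $|\mu_{x'}(f)|$ over all $f\in C(L)$ of norm at
most one which vanish off $U$. So it is a lower semicontinuous function of $x'$.

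(2) By regularity there is a compact $C\subseteq U\setminus\{y\}$ with $|\mu_x|(C)>\e$.
Take an open $V\ni y$ whose closure misses $C$, and apply (1) to $U\setminus\overline V$.

(3) This holds because $\|\mu_x\|\leq 1=6d\e$.
\end{proof}

\begin{definition}\label{piece} A \emph{bump} is a pair $(U,f)$, where $U\subseteq L$ is open and
$f:L\rightarrow[0,1]$ is continuous and vanishes off $U$. For a bump $(U,f)$ let $R(U,f)$ be the set
of all $(x,y)\in K\times L$ such that
\[f(y)=1,\qquad |\mu_x(f)|\geq 3\e,\qquad |\mu_x|(U\setminus\{y\})\leq \e.\]
The projection of $R(U,f)$ to $L$ will be denoted by $A(U,f)$ and called a \emph{piece}.
\end{definition}

\begin{proposition}\label{pieces} Let $(U,f)$ be a bump.
\begin{enumerate}
\item If $(x,y)\in R(U,f)$, then $|\mu_x(\{y\})|\geq 2\e$.
\item $A(U,f)$ is closed in $L$ and is a subquotient of $K$.
\item If $f(y)=1$ and $y\notin A(U,f)$, then every sufficiently small open $V\ni y$ has
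the following property: for all $x\in K$,
\[|\mu_x(f)|\geq 3\e\ \ \Longrightarrow\ \ |\mu_x|(U\setminus\overline V)>\e.\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have
$3\e\leq|\mu_x(f)|\leq|\mu_x(\{y\})|+|\mu_x|(U\setminus\{y\})\leq|\mu_x(\{y\})|+\e$.

(2) The first two conditions of Definition \ref{piece} are closed conditions on $(x,y)$, and
so is the third by Lemma \ref{basic} (2). Hence $R(U,f)$ is compact. Suppose that it contains
$(x,y)$ and $(x,y')$ with $y\neq y'$. Then $y'\in U\setminus\{y\}$, so (1) gives
$|\mu_x|(U\setminus\{y\})\geq 2\e$, which is impossible. Therefore the projection to $K$ is
injective on $R(U,f)$, and so $R(U,f)$ is homeomorphic to a closed subspace of $K$. The other
projection maps it onto $A(U,f)$.

(3) The set $P=\{x\in K:|\mu_x(f)|\geq 3\e\}$ is compact. As $y\notin A(U,f)$, we have
$|\mu_x|(U\setminus\{y\})>\e$ for all $x\in P$. For each $x\in P$ take $W_x$ and $V_x$ as in
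Lemma \ref{basic} (2). Finitely many of the sets $W_x$ cover $P$, and any open $V\ni y$
contained in the corresponding sets $V_x$ is as required.
\end{proof}

\section{ZFC results on isomorphic embeddings}

\begin{theorem}\label{layers} Suppose that $C(L)$ embeds into $C(K)$ with distortion at most
$d$, and let $n\geq 12d^2$ be an integer. Then there are closed sets
\[L=L_0\supseteq L_1\supseteq\dots\supseteq L_n=\emptyset\]
such that for each $i<n$ every point of $L_i\setminus L_{i+1}$ has a closed neighbourhood in $L_i$
which is contained in a piece, and so is a subquotient of $K$.
\end{theorem}
\begin{proof} Put $L_0=L$. Let $L_{i+1}$ consist of those $y\in L_i$ for which no
neighbourhood of $y$ in $L_i$ is contained in a piece. These sets are closed, and since pieces are
closed it only remains to prove that $L_n=\emptyset$.

Suppose that $L_n\neq\emptyset$. By recursion on $i=n,n-1,\dots,0$ we choose points
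$y_i$, open sets $O_i$ and bumps $(U_i,f_i)$ so that
\begin{enumerate}
\item $y_i\in L_i\cap O_i$ and $f_i=1$ on $O_i$, hence $O_i\subseteq U_i$,
\item $U_{i-1}\subseteq O_i$ if $i\geq 1$,
\item if $i\geq 1$, $x\in K$ and $|\mu_x(f_i)|\geq 3\e$, then
$|\mu_x|(U_i\setminus\overline{U_{i-1}})>\e$.
\end{enumerate}
We start with any $y_n\in L_n$, with $O_n=U_n=L$ and with $f_n=1$. Suppose that $i\geq 1$ and that the
objects with index $i$ have been chosen. The set $O_i\cap L_{i-1}$ is a neighbourhood of $y_i$ in
$L_{i-1}$. Since $y_i\in L_i$, it is not contained in the piece $A(U_i,f_i)$, so we may pick
\[y_{i-1}\in (O_i\cap L_{i-1})\setminus A(U_i,f_i).\]
As $f_i(y_{i-1})=1$, Proposition \ref{pieces} (3) provides an open $U_{i-1}\ni y_{i-1}$
satisfying (2) and (3). Then Urysohn's lemma provides $f_{i-1}$ and $O_{i-1}$ satisfying (1). This completes
the recursion.

Consider $g=f_1+\dots+f_n$. By (1) and (2) we have $g(y_0)=n$, so by (\ref{norming}) there is
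$x\in K$ with $|\mu_x(g)|\geq n/d$. The open sets $U_i\setminus\overline{U_{i-1}}$ for
$1\leq i\leq n$ are pairwise disjoint. So by (3) and Lemma \ref{basic} (3), fewer than $6d$
indices $i\geq 1$ satisfy $|\mu_x(f_i)|\geq 3\e$. For these indices we still have $|\mu_x(f_i)|\leq 1$.
Therefore
\[{n\over d}\leq|\mu_x(g)|<6d+3\e n=6d+{n\over 2d}.\]
This gives $n<12d^2$, a contradiction.
\end{proof}

The number of layers cannot be bounded independently of $d$. Indeed, $C([0,\omega^m])$ is
isomorphic to $C([0,\omega])$ for every $m\in\N$ (\cite{bp}), and a subquotient of $[0,\omega]$ has at
most one nonisolated point. So for $K=[0,\omega]$ and $L=[0,\omega^m]$ the set $L_{i+1}$ must contain the second
Cantor--Bendixson derivative of $L_i$, and hence $n>m/2$.

\begin{corollary}\label{pibase} Suppose that $C(L)$ embeds isomorphically into $C(K)$.
\begin{enumerate}
\item Every closed $F\subseteq L$ has a $\pi$-base of relatively open sets whose closures are
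subquotients of $K$.
\item If $L$ is homogeneous, then it is a finite union of subquotients of $K$.
\item If every nonempty open subset of $L$ contains a copy of $L$, for example if $L=M^{\N}$
for a compact space $M$, then $L$ is a subquotient of $K$.
\end{enumerate}
\end{corollary}
\begin{proof} (1) Let $G$ be a nonempty relatively open subset of $F$. Take the largest $i$ with
$G\subseteq L_i$, and a point $y\in G\setminus L_{i+1}$. There is an open $O\ni y$ such that
$O\cap L_i$ is contained in a piece. Then $G\cap O$ is nonempty and open in $F$, and its closure
is contained in the same piece.

Both (2) and (3) follow from (1) applied to $F=L$.
\end{proof}

Theorem \ref{layers} alone does not tell us how many pieces are needed to cover a layer.
This is controlled by the next result. As usual, $s$, $hL$ and $hd$ denote the spread, the hereditary
Lindel\"of degree and the hereditary density, and their values are taken to be infinite.

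\begin{theorem}\label{cardinal} If $C(L)$ embeds isomorphically into $C(K)$, then
\[s(L)\leq s(K),\qquad hL(L)\leq hL(K),\qquad hd(L)\leq hd(K).\]
\end{theorem}
\begin{proof} Let $\phi$ be one of $s$, $hL$, $hd$. For ordinals $\eta,\xi$ let $\eta\lhd\xi$ mean
$\eta\neq\xi$, $\eta>\xi$ or $\eta<\xi$, respectively. Call a sequence $(z_\xi)$ in a space
$X$ \emph{separated} if each $z_\xi$ has a neighbourhood which contains no $z_\eta$ with
$\eta\lhd\xi$. Recall that $\phi(X)\leq\kappa$ if and only if $X$ has no separated sequence of
length $\kappa^+$.

Put $\kappa=\phi(K)$ and suppose that $(y_\xi)_{\xi<\kappa^+}$ is a separated sequence in
$L$, as witnessed by closed neighbourhoods $V_\xi$. By Theorem \ref{layers} each $y_\xi$ belongs to
a piece, so by Proposition \ref{pieces} (1) there is $x_\xi\in K$ with
$|\mu_{x_\xi}(\{y_\xi\})|\geq 2\e$. A measure has only finitely many atoms of this size, so after passing
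to a subsequence we may assume that the points $x_\xi$ are distinct. Define $I_0=\kappa^+$ and
\[I_{k+1}=\big\{\xi\in I_k: x_\xi\in\overline{\{x_\eta:\eta\in I_k,\ \eta\lhd\xi\}}\big\}.\]
The set $I_k\setminus I_{k+1}$ indexes a separated sequence in $K$, so it has cardinality at
most $\kappa$. Hence $I_k\neq\emptyset$ for every finite $k$.

Fix an integer $p\geq 6d$. We will find ordinals $\xi_j\in I_{p-j}$ for $0\leq j\leq p$ such
that, writing
\[G_j=\operatorname{int}V_{\xi_j}\setminus\bigcup_{i<j}V_{\xi_i},\]
we have
\begin{enumerate}
\item $\xi_j\lhd\xi_i$ for all $i<j$,
\item $|\mu_{x_{\xi_j}}|(G_i)>\e$ for all $i\leq j$.
\end{enumerate}
Note that (1) implies $y_{\xi_j}\in G_j$, and so it implies the case $i=j$ of (2).
Let $\xi_0$ be any element of $I_p$. Suppose that $j<p$ and that $\xi_0,\dots,\xi_j$ have been
chosen. By (2) and Lemma \ref{basic} (1) the set
\[W=\{x\in K:|\mu_x|(G_i)>\e\text{ for all }i\leq j\}\setminus\{x_{\xi_i}:i<j\}\]
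is an open neighbourhood of $x_{\xi_j}$. As $\xi_j\in I_{p-j}$, there is
$\xi_{j+1}\in I_{p-j-1}$ such that $\xi_{j+1}\lhd\xi_j$ and $x_{\xi_{j+1}}\in W$. For $\phi=s$
condition (1) holds by the definition of $W$, and in the other two cases it holds because $\lhd$
is transitive. Condition (2) follows.

The open sets $G_0,\dots,G_p$ are pairwise disjoint, so (2) for $j=p$ contradicts
Lemma \ref{basic} (3).
\end{proof}

\begin{corollary}\label{cover} If $C(L)$ embeds isomorphically into $C(K)$, then $L$ is the union
of at most $hL(K)$ closed sets which are subquotients of $K$.
\end{corollary}
\begin{proof} By Theorem \ref{cardinal}, each of the finitely many sets $L_i\setminus L_{i+1}$ is
covered by at most $hL(K)$ of the neighbourhoods given by Theorem \ref{layers}.
\end{proof}

\section{Totally disconnected nonreflection in all isomorphic copies}

We now apply the above results to Question \ref{q2}.

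\begin{theorem}\label{transfer} Suppose that $K$ is perfectly normal and that $C(K)$ contains an
isomorphic copy of a nonseparable space $C(L)$. Then some nonmetrizable closed subspace of $L$ is a
subquotient of $K$. In particular, if $L$ is totally disconnected, then $K$ has a nonmetrizable
totally disconnected subquotient.

Assuming MA$+\neg$CH, the last assertion holds for every compact $K$.
\end{theorem}
\begin{proof} By Corollary \ref{cover}, $L$ is a countable union of closed sets which are
subquotients of $K$. If all of them were metrizable, then $L$ would have a countable network.
A compact space with a countable network is metrizable (\cite{engelking}, 3.1.19), so $C(L)$ would
be separable.

By Proposition 4.2 (9) of \cite{reflection}, under MA$+\neg$CH a compact space with no
nonmetrizable totally disconnected subquotient is hereditarily Lindel\"of. So the second part follows
from the first.
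\end{proof}

The following simple fact gives a natural class of spaces to which this applies.

\begin{lemma}\label{locally} If $K$ is perfectly normal and locally connected, then all totally
disconnected subquotients of $K$ are metrizable.
\end{lemma}
\begin{proof} It is enough to show that every closed $F\subseteq K$ has only countably many
relatively clopen subsets, because this property passes to continuous images. Fix open sets $W_m\supseteq F$ for
$m\in\N$ which form a base of neighbourhoods of $F$. The components of $W_m$ are open, so only
finitely many of them meet $F$. Let $A$ be clopen in $F$, and take disjoint open sets
$G\supseteq A$ and $G'\supseteq F\setminus A$. There is $m$ such that $W_m\subseteq G\cup G'$.
Each component of $W_m$ lies in $G$ or in $G'$, so $A$ is the trace on $F$ of a finite union of
components of $W_m$ which meet $F$. There are only countably many such traces.
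\end{proof}

\begin{corollary}\label{examples} In each of the following cases $C(K)$ is nonseparable and has
no nonseparable subspace isomorphic to a space $C(L)$ with $L$ totally disconnected:
\begin{enumerate}
\item $K$ is a nonmetrizable perfectly normal locally connected compact space, for example a Souslin
continuum,
\item $K$ is an unordered split interval with connected fibers over a Luzin set, as in Theorem 4.3 of
\cite{reflection},
\item MA$+\neg$CH holds and $K$ is any counterexample to Question \ref{q1}.
\end{enumerate}
In particular, it is consistent with MA$+\neg$CH that Question \ref{q2} has a negative answer.
\end{corollary}
\begin{proof} We use Theorem \ref{transfer} in all cases, together with Lemma \ref{locally} in case (1). In case
(2) the space $K$ has no nonmetrizable totally disconnected subquotient by Theorem 4.3 of
\cite{reflection}, and it is hereditarily Lindel\"of by Proposition 4.4 of \cite{reflection}. The
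consistency of the situation in (3) is Theorem 4.5 of \cite{reflection}, which rests on the work
of Kunen \cite{kunen}.
\end{proof}

\section{Corson compacta}

Recall that a compact space is \emph{Corson compact} if it is homeomorphic to a subset of some
$\R^\Gamma$ all of whose points have countable supports. Separable closed subspaces of Corson
compacta are metrizable. The class is closed under finite disjoint sums and under taking subquotients
(\cite{mr}). A compact space has \emph{property} (M) if every Radon probability measure on it
has separable support. We will use the following results of \cite{amn} (see also \cite{kvm}):
\begin{itemize}
\item If $K$ is Corson compact and has property (M), then the unit ball of $C(K)^*$ is Corson compact in the
weak$^*$ topology.
\item Under MA$+\neg$CH every Corson compact space has property (M), and under CH there is one
which does not.
\end{itemize}
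Below we identify subsets of a set $X$ with points of $2^X$.

\begin{lemma}\label{families} Suppose that some Corson compact space fails to have property (M). Then there
are compact families $\A_m\subseteq 2^{\omega_1}$ consisting of countable sets, Radon probability measures
$\lambda_m$ on $\A_m$, and numbers $r_m\rightarrow 0$ such that
\[\lambda_m(\{a\in\A_m:\gamma\in a\})\geq 1-r_m\qquad\text{for all }\gamma<\omega_1
\text{ and }m\in\N.\]
\end{lemma}
\begin{proof} Let $Z\subseteq\R^\Gamma$ be a compact set of countably supported points, and let
$\sigma$ be a Radon probability measure on $Z$ whose support is not separable. If
$\sigma(\{z:z_\gamma\neq 0\})=0$, then the coordinate $\gamma$ vanishes on the support of
$\sigma$. As the support is not metrizable, this fails for uncountably many $\gamma$. So we may
assume that $\omega_1\subseteq\Gamma$ and that there is $0<\eta<1$ with
\[\sigma(\{z\in Z:|z_\gamma|\geq\eta\})\geq\eta\qquad\text{for all }\gamma<\omega_1.\]
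Let $\A$ be the projection to $2^{\omega_1}$ of the compact set
\[\{(z,a)\in Z\times 2^{\omega_1}: |z_\gamma|\geq\eta\text{ for all }\gamma\in a\}.\]
It is a compact family of countable sets. For a finite $J\subseteq\omega_1$ let $\sigma_J$ be the
image of $\sigma$ under the Borel map $z\mapsto\{\gamma\in J:|z_\gamma|\geq\eta\}$. This is a finitely
supported probability measure on $\A$. Let $\lambda$ be a weak$^*$ cluster point of the net
$(\sigma_J)$, where the sets $J$ are directed by inclusion. The sets $\{a\in\A:\gamma\in a\}$ are clopen, so all of them
have $\lambda$-measure at least $\eta$.

Now let $\A_m$ and $\lambda_m$ be the images of $\A^m$ and of the Radon product measure $\lambda^m$ under
the continuous map $(a_1,\dots,a_m)\mapsto a_1\cup\dots\cup a_m$. They satisfy the required inequality with
$r_m=(1-\eta)^m$.
\end{proof}

\begin{theorem}\label{corson} The following are equivalent:
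\begin{enumerate}
\item Every Corson compact space has property (M).
\item If $K$ is Corson compact and $C(L)$ embeds isomorphically into $C(K)$, then $L$ is Corson compact.
\item If $K$ and $L$ are totally disconnected, $K$ is Corson compact and $C(L)$ is isomorphic to $C(K)$, then
$L$ is Corson compact.
\end{enumerate}
In particular, (2) and (3) fail under CH and are independent of ZFC.
\end{theorem}
\begin{proof} The implication from (1) to (2) is known from \cite{amn}. The adjoint of the embedding
maps the unit ball of $C(K)^*$ onto a set containing a ball of $C(L)^*$ centered at zero, and so $L$ is a subquotient of
a Corson compact space. Clearly (2) implies (3).

Assume that (1) fails, and fix $\A_m$, $\lambda_m$ and $r_m$ as in Lemma \ref{families}. Fix also infinite
sets $S_\gamma\subseteq\N$ for $\gamma<\omega_1$ with pairwise finite intersections, and put
\[\Gamma_m=\{\gamma<\omega_1: m\in S_\gamma\}.\]
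Let $X$ be the disjoint union of $\omega_1$ and $\N\times\{0,1\}$. In $2^X$ consider the compact sets
\[K_m=\big\{\{(m,0)\}\cup(a\cap\Gamma_m):a\in\A_m\big\},\]
the points $p_m=\{(m,1)\}\cup\Gamma_m$, and the subspaces
\[K=\{\emptyset\}\cup\{\{\gamma\}:\gamma<\omega_1\}\cup\bigcup_{m\in\N}K_m,
\qquad L=K\cup\{p_m:m\in\N\}.\]

First we check that $L$ is closed. Let $x\in\overline L$. If $(m,0)\in x$, then
$x\in\overline{K_m}=K_m$, and if $(m,1)\in x$, then $x=p_m$. Otherwise $x\subseteq\omega_1$.
Suppose that in this case $x$ contains distinct $\gamma$ and $\gamma'$. Every member of $L$ which contains
$\gamma$ and $\gamma'$ meets the finite set $(S_\gamma\cap S_{\gamma'})\times\{0,1\}$, while $x$ does
not. This contradicts $x\in\overline L$. So $x$ has at most one element, and $x\in L$.

The points $p_m$ are isolated in $L$, so $K$ is compact as well. All members of $K$ are countable
sets, so $K$ is Corson compact. On the other hand, $(p_m)_{m\in S_\gamma}$ converges to $\{\gamma\}$ for each
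$\gamma<\omega_1$. Thus the closure of $\{p_m:m\in\N\}$ is separable and contains the uncountable
discrete set $\{\{\gamma\}:\gamma<\omega_1\}$. Hence $L$ is not Corson compact.

Let $\nu_m$ be the probability measure on $K_m$ which is the image of $\lambda_m$ under the map
$a\mapsto\{(m,0)\}\cup(a\cap\Gamma_m)$. Define a linear isometric embedding
$E:C(K)\rightarrow\ell_\infty(L)$ by
\[Ef|K=f,\qquad Ef(p_m)=\int f\,d\nu_m.\]
We claim that $Ef$ is always continuous. For a finite $J\subseteq X$ let $w_J\in C(L)$ be the
characteristic function of $\{x\in L:J\subseteq x\}$. By the Stone--Weierstrass theorem the functions
$w_J|K$ span a dense subspace of $C(K)$, so it is enough to consider $f=w_J|K$. The function
$h=E(w_J|K)-w_J$ vanishes on $K$. Since $L\setminus K$ is open and discrete, $h$ is continuous provided that
$h(p_m)\rightarrow 0$. We verify this in three cases.
\begin{itemize}
\item If $J=\emptyset$, then $h=0$.
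\item If $J$ meets $\N\times\{0,1\}$ or contains two distinct elements of $\omega_1$, then for all but
finitely many $m$ the function $w_J$ vanishes on $K_m\cup\{p_m\}$, and so $h(p_m)=0$.
\item If $J=\{\gamma\}$ with $\gamma<\omega_1$, then $h(p_m)=0$ for $m\notin S_\gamma$, while for
$m\in S_\gamma$ we have
\[|h(p_m)|=1-\lambda_m(\{a\in\A_m:\gamma\in a\})\leq r_m.\]
\end{itemize}
This proves the claim.

It follows that $g\mapsto E(g|K)$ is a bounded projection of $C(L)$ onto a copy of $C(K)$. Its
kernel consists of the continuous functions vanishing on $K$, and so it is isometric to $c_0$. Therefore
\[C(L)\cong C(K)\oplus c_0\cong C(K'),\]
where $K'$ is the disjoint sum of $K$ and a convergent sequence. The spaces $K'$ and $L$ are totally
disconnected, $K'$ is Corson compact and $L$ is not. So (3) fails.
\end{proof}

By Theorem \ref{layers}, whenever $K$ is Corson compact and $C(L)$ embeds isomorphically into $C(K)$, the space $L$
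consists of finitely many locally Corson compact layers. The above example, with the layers $L\setminus K$ and
$K$, shows that one cannot in general merge the layers, not even into a finite union of subquotients. Indeed, a
finite union of Corson compacta is a continuous image of their disjoint sum, and so it is Corson compact.

There is one natural cardinal function for which our arguments give only local information.
By Theorem \ref{layers} the layers of $L$ have tightness at most $t(K)$. This does not
bound the tightness of $L$, as the two layers of $[0,\omega_1]$ show.

\begin{question} Is it provable in ZFC that $t(L)\leq t(K)$ whenever $C(L)$ embeds isomorphically into $C(K)$?
\end{question}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{amn} S. Argyros, S. Mercourakis, S. Negrepontis, \emph{Functional-analytic properties of
Corson-compact spaces}, Studia Math. 89 (1988), 197--229.

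\bibitem{bp} C. Bessaga, A. Pe\l czy\'nski, \emph{Spaces of continuous functions (IV)}, Studia Math. 19 (1960),
53--62.

\bibitem{ditor} S. Ditor, \emph{Averaging operators in $C(S)$ and lower semicontinuous sections of continuous
maps}, Trans. Amer. Math. Soc. 175 (1973), 195--208.

\bibitem{drygier} P. Drygier, G. Plebanek, \emph{Compactifications of $\omega$ and the Banach space $c_0$},
Fund. Math. 237 (2017), 165--186.

\bibitem{engelking} R. Engelking, \emph{General topology}, Heldermann, Berlin, 1989.

\bibitem{holsztynski} W. Holszty\'nski, \emph{Continuous mappings induced by isometries of spaces of continuous
functions}, Studia Math. 26 (1966), 133--136.

\bibitem{jarosz} K. Jarosz, \emph{Into isomorphisms of spaces of continuous functions}, Proc. Amer. Math. Soc. 90
(1984), 373--377.

\bibitem{juhasz} I. Juh\'asz, \emph{Cardinal functions in topology -- ten years later}, Math. Centre Tracts 123,
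Amsterdam, 1980.

\bibitem{few} P. Koszmider, \emph{Banach spaces of continuous functions with few operators}, Math. Ann. 330
(2004), 151--183.

\bibitem{reflection} P. Koszmider, \emph{On the problem of compact totally disconnected reflection of
nonmetrizability}, arXiv:1509.05282.

\bibitem{kunen} K. Kunen, \emph{Locally connected hereditarily Lindel\"of compacta}, Topology Appl. 158 (2011).

\bibitem{kvm} K. Kunen, J. van Mill, \emph{Measures on Corson compact spaces}, Fund. Math. 147 (1995), 61--72.

\bibitem{mp} W. Marciszewski, G. Plebanek, \emph{On Corson compacta and embeddings of $C(K)$ spaces}.

\bibitem{mr} E. Michael, M. E. Rudin, \emph{A note on Eberlein compacts}, Pacific J. Math. 72 (1977), 487--495.

\bibitem{positive} G. Plebanek, \emph{On positive embeddings of $C(K)$ spaces}, Studia Math. 216 (2013),
179--192.

\bibitem{isomorphisms} G. Plebanek, \emph{On isomorphisms of Banach spaces of continuous functions}, Israel J.
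Math. 209 (2015), 1--13.

\bibitem{tkachuk} V. V. Tkachuk, \emph{Some non-multiplicative properties are $l$-invariant}, Comment. Math.
Univ. Carolin. 38 (1997), 169--175.

\end{thebibliography}

\end{document}
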